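\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Sh}{{\mathbf{Sh}}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the T(P) theorem for Sobolev spaces on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M. Prats and X. Tolsa proved that, for $p>d$, a smooth convolution Calder\'on-Zygmund operator truncated to a Lipschitz domain $\Omega\subset\R^d$ is bounded in $W^{n,p}(\Omega)$ exactly when it sends the polynomials of degree less than $n$ into that space.

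We give a short proof of this theorem which needs no Whitney cubes, chains, maximal functions or wavelets. After passing to the complement of the domain, the whole estimate follows from Taylor's formula and Minkowski's integral inequality. The same estimate leads to brief proofs of their two results on Carleson measures. In particular, the necessity of the Carleson condition for $n=1$ is obtained without solving a Neumann problem.
\end{abstract}

\section{Introduction}
The purpose of this note is to give an elementary proof of the criterion of Mart\'i Prats and Xavier Tolsa for the boundedness of singular integrals in the Sobolev spaces of a Lipschitz domain.

Let $T$ be a smooth convolution Calder\'on-Zygmund operator of order $n\geq1$, that is, a convolution operator bounded in $L^p(\R^d)$ for $1<p<\infty$ whose kernel obeys
\begin{equation}\label{eqkernel}
|\nabla^jK(x)|\leq \frac{C_K}{|x|^{d+j}}\qquad\mbox{for } 0\leq j\leq n
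\end{equation}
(the precise definitions are in Section \ref{secnotation}). Its truncation to a domain $\Omega$ is $T_\Omega f=\chi_\Omega\, T(\chi_\Omega f)$. The model case is the Beurling transform, with kernel $-1/(\pi z^2)$.

Motivated by the Beltrami equation, V\'ictor Cruz, Joan Mateu and Joan Orobitg showed in \cite{cmo} that for even homogeneous kernels, $C^{1+\varepsilon}$ domains, $0<s\leq 1$ and $sp>d$, the boundedness of $T_\Omega$ in $W^{s,p}(\Omega)$ can be tested on the single function $\chi_\Omega$. Prats and Tolsa then treated all integer orders of smoothness, with no parity assumption and with a Lipschitz boundary.

\begin{theorem}[\cite{pt}]\label{theoTP}
Let $T$ be a smooth convolution Calder\'on-Zygmund operator of order $n$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $d<p<\infty$. The following are equivalent:
\begin{enumerate}[a)]
\item $T_\Omega$ is bounded in $W^{n,p}(\Omega)$.
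\item $T_\Omega P\in W^{n,p}(\Omega)$ whenever $P$ is a polynomial of degree at most $n-1$.
\end{enumerate}
\end{theorem}

The proof in \cite{pt} attaches an approximating polynomial to each Whitney cube, compares these polynomials along a carefully built system of chains, and estimates the resulting triple sum by duality and maximal functions. Francesco Di Plinio, A. Walton Green and Brett D. Wick found in \cite{dgw} a second approach, based on wavelets and paraproducts, which goes much further: it covers uniform domains, weights and operators which are not of convolution type. There are also versions of the theorem for fractional Sobolev spaces, by Prats and Eero Saksman \cite{ps}, and for Zygmund spaces, by Andrei V. Vasin and Evgueni Doubtsov \cite{vd}.

In the proof below the domain is never decomposed. If $F$ is a test function in $\R^d$ and $|\alpha|=n$, then
$$D^\alpha T_\Omega F(x)=TD^\alpha F(x)-\int_{\Omega^c}D^\alpha K(x-y)F(y)\,dy\qquad\mbox{in }\Omega.$$
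The first term is under control, and the second one is not a singular integral. In it we replace $F$ by its Taylor polynomial at $x$. The error is at most a positive operator of Hardy type applied to $|\nabla^nF|$, and what remains is the action of the operator on polynomials. Besides calculus, we only use the extension, density and embedding theorems for Sobolev spaces.

The error estimate holds for all $1<p<\infty$, so it also gives the other two theorems of \cite{pt}. The notion of $p$-Carleson measure is recalled in Definition \ref{defcarleson}.

\begin{theorem}[\cite{pt}]\label{theocarleson}
Let $T$ and $\Omega$ be as in Theorem \ref{theoTP} and let $1<p<\infty$. Suppose that $|\nabla^nT_\Omega P|^p\,dx$ is a $p$-Carleson measure whenever $P$ has degree at most $n-1$. Then $T_\Omega$ is bounded in $W^{n,p}(\Omega)$.
\end{theorem}

\begin{theorem}[\cite{pt}]\label{theoone}
Let $T$ and $\Omega$ be as in Theorem \ref{theoTP}, with $n=1$, and let $1<p<\infty$. Then $T_\Omega$ is bounded in $W^{1,p}(\Omega)$ if and only if $|\nabla T\chi_\Omega|^p\,dx$ is a $p$-Carleson measure on $\Omega$.
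\end{theorem}

Several of the ideas we use are borrowed. Subtracting a polynomial, expanding it in fixed monomials and bounding the coefficients by the Sobolev embedding is the scheme of \cite{pt}, and so is the use of the theorem of Nicola Arcozzi, Richard Rochberg and Eric Sawyer \cite{ars} at the end of Section \ref{seccarleson}. Integrating a Taylor remainder against a kernel of size $|x-y|^{-d-n}$ is familiar from the theory of Calder\'on commutators \cite{calderon,bc}, although we need no result of that theory. Extensions to $\R^d$ appear in this context in \cite{vd}. Lemma \ref{lemhardy} adapts the classical proof by dilations of the inequalities of Hardy and Hilbert (see \cite[Appendix A]{stein}). The duality argument of Section \ref{secconverse} is the easy half of the trace theorem of Ron Kerman and Sawyer \cite{ks}.

The note is organized as follows. Section \ref{secnotation} contains the definitions. In Section \ref{sechardy} we prove the Hardy-type inequality and in Section \ref{secderivatives} we justify the formula displayed above. They are combined in the Key Lemma of Section \ref{seckey}, from which Theorem \ref{theoTP} is deduced in Section \ref{secmain}. The reader interested only in that theorem can stop there. Sections \ref{seccarleson} and \ref{secconverse} deal with Theorems \ref{theocarleson} and \ref{theoone}, and Section \ref{secfinal} comments on the role of the hypotheses.

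\section{Notation and classical facts}\label{secnotation}
We use multiindex notation, and we write $|\nabla^nf|=\sum_{|\alpha|=n}|D^\alpha f|$ and $\norm{f}_{W^{n,p}(U)}=\sum_{|\alpha|\leq n}\norm{D^\alpha f}_{L^p(U)}$. The monomials are denoted by $P_\lambda(y)=y^\lambda$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. The constants implicit in $\lesssim$ may depend on $d$, $n$, $p$, $T$ and $\Omega$.

\begin{definition}
A \emph{smooth convolution Calder\'on-Zygmund operator of order $n$} is an operator $T$, bounded in $L^p(\R^d)$ for every $1<p<\infty$, which acts on test functions by convolution with a tempered distribution that agrees away from the origin with a function $K\in W^{n,1}_{loc}(\R^d\setminus\{0\})$ satisfying \eqref{eqkernel}.
\end{definition}

In particular, if $F\in C^\infty_c(\R^d)$, then $TF$ is smooth and $D^\alpha TF=TD^\alpha F$. If $g\in L^p$, then $Tg(x)=\int K(x-y)g(y)\,dy$ for almost every $x\notin\supp(g)$.

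\begin{definition}
A bounded domain $\Omega$ is \emph{Lipschitz} if every $\xi\in\partial\Omega$ is the center of a cube $\mathcal{Q}$, called a \emph{window}, such that in suitable orthonormal coordinates parallel to its edges
$$\Omega\cap2\mathcal{Q}=\{(y',y_d)\in2\mathcal{Q}: y_d>A(y')\}$$
for some Lipschitz function $A:\R^{d-1}\to\R$. The size of $\mathcal{Q}$ and the bound for $\norm{\nabla A}_\infty$ do not depend on $\xi$.
\end{definition}

We fix such $T$ and $\Omega$, and we write $\delta(x)=\dist(x,\partial\Omega)$. By compactness, $\partial\Omega$ is contained in finitely many rotated Lipschitz graphs.

The proof of Theorem \ref{theoTP} uses three textbook facts. First, $C^\infty_c(\R^d)$ is dense in $W^{n,p}(\R^d)$. Second, $\norm{u}_{L^\infty(\R^d)}\lesssim\norm{u}_{W^{1,p}(\R^d)}$ if $p>d$ (see \cite[Theorem 4.12]{adams}). Third, every $f\in W^{n,p}(\Omega)$ is the restriction of some $\widetilde f$ with $\|\widetilde f\|_{W^{n,p}(\R^d)}\lesssim\norm{f}_{W^{n,p}(\Omega)}$ (see \cite[Chapter VI, Theorem 5]{stein}).

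\begin{rem}\label{remsmooth}
For $T_\Omega$ to be bounded in $W^{n,p}(\Omega)$ it suffices that
\begin{equation}\label{eqgoal}
\norm{T_\Omega F}_{W^{n,p}(\Omega)}\lesssim\norm{F}_{W^{n,p}(\R^d)}\qquad\mbox{for every }F\in C^\infty_c(\R^d).
\end{equation}
Indeed, take test functions $F_k\to\widetilde f$ in $W^{n,p}(\R^d)$. Then $T_\Omega F_k$ tends to $T_\Omega f$ in $L^p(\Omega)$ and, by \eqref{eqgoal}, it is a Cauchy sequence in $W^{n,p}(\Omega)$ whose limit has norm $\lesssim\|\widetilde f\|_{W^{n,p}(\R^d)}$.
\end{rem}

\section{A Hardy-type inequality}\label{sechardy}
For a nonempty closed set $\Gamma\subset\R^d$, let
$$H_\Gamma g(x)=\int_{\R^d}\frac{|g(z)|\,dz}{|x-z|^{d-1}\left(|x-z|+\dist(x,\Gamma)\right)},$$
and write $H=H_{\partial\Omega}$.

\begin{lemma}\label{lemhardy}
For $1<p<\infty$ we have $\norm{Hg}_{L^p(\R^d)}\lesssim\norm{g}_{L^p(\R^d)}$.
\end{lemma}

\begin{proof}
If the Lipschitz graphs $\Gamma_1,\dots,\Gamma_N$ cover $\partial\Omega$, then $\delta(x)\geq\min_k\dist(x,\Gamma_k)$, so $Hg\leq\sum_kH_{\Gamma_k}g$. The map $(x',x_d)\mapsto(x',x_d+A(x'))$ is bilipschitz, preserves the Lebesgue measure and sends the hyperplane $\Gamma=\{x_d=0\}$ onto the graph of $A$. Hence it is enough to bound $H_\Gamma$ for this hyperplane.

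For $x_d\neq0$, the substitution $z=x+x_d\,u$, with $u\in\R^d$, gives
$$H_\Gamma g(x)=\int_{\R^d}\frac{|g(x+x_d\,u)|}{|u|^{d-1}(1+|u|)}\,du.$$
The linear map $x\mapsto x+x_d\,u$ has determinant $1+u_d$. By Minkowski's integral inequality,
$$\norm{H_\Gamma g}_{L^p}\leq\norm{g}_{L^p}\int_{\R^d}\frac{|1+u_d|^{-1/p}}{|u|^{d-1}(1+|u|)}\,du.$$
The last integral converges on the ball $|u|\leq1/2$. Since $p>1$, the annulus $r\leq|u|\leq2r$ contributes at most a constant times
$$r^{-d}\,r^{d-1}\int_{-2r}^{2r}|1+t|^{-1/p}\,dt\lesssim r^{-1/p},$$
and this is summable over $r=2^k$, $k\geq-1$.
\end{proof}

\section{The derivatives of $T_\Omega F$}\label{secderivatives}
Fix a multiindex $\alpha$ with $|\alpha|=n$. For a function $g$ with $|g(y)|\leq C(1+|y|)^{n-1}$, we define the \emph{exterior integral}
$$Eg(x)=\int_{\Omega^c}D^\alpha K(x-y)\,g(y)\,dy\qquad\mbox{for }x\in\Omega.$$
By \eqref{eqkernel}, the integrand is $O(|y|^{-d-1})$ at infinity. Thus the integral converges absolutely, and $Eg$ is bounded on every subset of $\Omega$ at positive distance from $\Omega^c\cap\supp(g)$.

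\begin{lemma}\label{lemderivatives}
If $F\in C^\infty_c(\R^d)$, then $T_\Omega F$ has locally bounded weak derivatives up to order $n$ in $\Omega$, and
\begin{equation}\label{eqexterior}
D^\alpha T_\Omega F=TD^\alpha F-EF\qquad\mbox{in }\Omega.
\end{equation}
Moreover, for $|\lambda|<n$,
\begin{equation}\label{eqmonomials}
r_\lambda:=D^\alpha T_\Omega P_\lambda+EP_\lambda\in L^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega$ we have $T_\Omega F=TF-T(\chi_{\Omega^c}F)$. For $\phi\in C^\infty_c(\Omega)$, Fubini's Theorem gives
$$\int T(\chi_{\Omega^c}F)\,D^\alpha\phi\,dx=\int_{\Omega^c}F(y)\int K(x-y)D^\alpha\phi(x)\,dx\,dy=(-1)^n\int EF\,\phi\,dx.$$
This proves \eqref{eqexterior}, and the same computation works for the derivatives of lower order.

Now take $\eta\in C^\infty_c(\R^d)$ equal to $1$ in a neighborhood of $\overline\Omega$. Since $T_\Omega P_\lambda=T_\Omega(\eta P_\lambda)$, formula \eqref{eqexterior} yields $r_\lambda=TD^\alpha(\eta P_\lambda)+E((1-\eta)P_\lambda)$. The first term is smooth in $\R^d$, and the second is bounded because $\supp(1-\eta)$ is at positive distance from $\Omega$.
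\end{proof}

\section{The Key Lemma}\label{seckey}
Given $F\in C^\infty_c(\R^d)$, we expand its Taylor polynomial at $x$ in monomials:
$$\mathbf{P}_xF(y)=\sum_{|\beta|<n}\frac{D^\beta F(x)}{\beta!}(y-x)^\beta=\sum_{|\lambda|<n}c_\lambda(x)P_\lambda(y).$$
Each $c_\lambda$ is a combination of the derivatives $D^\beta F$, $|\beta|<n$, with fixed polynomial coefficients. As $\Omega$ is bounded,
\begin{equation}\label{eqcoefficients}
\norm{c_\lambda}_{W^{1,p}(\Omega)}\lesssim\norm{F}_{W^{n,p}(\R^d)}\qquad\mbox{and}\qquad\norm{c_\lambda}_{L^\infty(\Omega)}\lesssim\sum_{|\beta|<n}\|D^\beta F\|_{L^\infty(\R^d)}.
\end{equation}

\begin{klemma}\label{lemkey}
Let $1<p<\infty$ and $|\alpha|=n$. For every $F\in C^\infty_c(\R^d)$,
$$\Big\|D^\alpha T_\Omega F-\sum_{|\lambda|<n}c_\lambda\,D^\alpha T_\Omega P_\lambda\Big\|_{L^p(\Omega)}\lesssim\norm{F}_{W^{n,p}(\R^d)}.$$
\end{klemma}

\begin{proof}
By Lemma \ref{lemderivatives}, at almost every $x\in\Omega$ the function to be estimated equals
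$$TD^\alpha F(x)-\sum_{|\lambda|<n}c_\lambda(x)\,r_\lambda(x)-E(F-\mathbf{P}_xF)(x).$$
The first term is controlled by the boundedness of $T$ in $L^p$, and the sum by \eqref{eqmonomials} and \eqref{eqcoefficients}. For the last term we use Taylor's formula,
$$|F(x+h)-\mathbf{P}_xF(x+h)|\lesssim|h|^n\int_0^1|\nabla^nF(x+th)|\,dt.$$
If $x+h\in\Omega^c$, then $|h|\geq\delta(x)$. Using \eqref{eqkernel}, substituting $w=th$ and then integrating in $t$, we get
\begin{align*}
|E(F-\mathbf{P}_xF)(x)|
&\lesssim\int_0^1\int_{|h|\geq\delta(x)}|\nabla^nF(x+th)|\,\frac{dh}{|h|^d}\,dt\\
&=\int_0^1\int_{|w|\geq t\delta(x)}|\nabla^nF(x+w)|\,\frac{dw}{|w|^d}\,dt\\
&=\int_{\R^d}|\nabla^nF(x+w)|\,\min\left\{1,\frac{|w|}{\delta(x)}\right\}\frac{dw}{|w|^d}\;\leq\;2\,H(|\nabla^nF|)(x).
\end{align*}
Lemma \ref{lemhardy} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{theoTP}}\label{secmain}
\begin{proof}
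Polynomials belong to $W^{n,p}(\Omega)$, so $a)$ implies $b)$.

Assume $b)$ and let $F\in C^\infty_c(\R^d)$. Since $p>d$, the Sobolev embedding and \eqref{eqcoefficients} give $\norm{c_\lambda}_{L^\infty(\Omega)}\lesssim\norm{F}_{W^{n,p}(\R^d)}$. By the Key Lemma,
$$\norm{\nabla^nT_\Omega F}_{L^p(\Omega)}\lesssim\Big(1+\sum_{|\lambda|<n}\norm{\nabla^nT_\Omega P_\lambda}_{L^p(\Omega)}\Big)\norm{F}_{W^{n,p}(\R^d)},$$
and the sum is finite by hypothesis. For $1\leq m<n$, the operator $T$ is also of order $m$ and $b)$ holds with $m$ in place of $n$, so the same estimate is valid for $\nabla^mT_\Omega F$. Finally, $\norm{T_\Omega F}_{L^p}\lesssim\norm{F}_{L^p}$. This proves \eqref{eqgoal}, and $a)$ follows from Remark \ref{remsmooth}.
\end{proof}

\section{Carleson measures}\label{seccarleson}
Whitney cubes enter now because the Carleson condition is formulated with them. We recall the setting of \cite[Section 8]{pt}.

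Each window $\mathcal{Q}$ comes with a partition of $\Omega$ into cubes which are dyadic in the coordinates of $\mathcal{Q}$. Their side-lengths satisfy $\ell(Q)\approx\delta(x)$ for $x\in Q$, those of two touching cubes differ at most by a factor $2$, and the cubes $5Q$ lie in $\Omega$ and have bounded overlap. In a small concentric cube $\varepsilon_0\mathcal{Q}$ and below it, the \emph{father} of a Whitney cube is the one lying directly on top of it. We write $Q\leq R$ if $Q=R$ or $Q$ is a descendant of $R$. The cubes $Q\leq R$ form a tree with root $R$. Their union is the \emph{shadow} $\Sh(R)$, which consists of $R$ and the points of $\Omega\cap\mathcal{Q}$ vertically below $R$. Since the boundary is Lipschitz, $\diam(\Sh(R))\lesssim\ell(R)$.

\begin{definition}\label{defcarleson}
A finite positive measure $\mu$ on $\Omega$ is a \emph{$p$-Carleson measure} if for every window $\mathcal{Q}$ there is a constant $C$ such that all its Whitney cubes $R\subset\varepsilon_0\mathcal{Q}$ satisfy
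\begin{equation}\label{eqcarleson}
\sum_{Q\leq R}\mu(\Sh(Q))^{p'}\ell(Q)^{\frac{p-d}{p-1}}\leq C\mu(\Sh(R)).
\end{equation}
\end{definition}

This is the form of the condition with which Theorems \ref{theocarleson} and \ref{theoone} are proved in \cite{pt}. An equivalent integral form is also given there. We need the following result on trees.

\begin{theorem}[{\cite[Theorem 3]{ars}}]\label{theoars}
Let $\rho>0$ and $\mu\geq0$ be functions on the vertices of a rooted tree, ordered so that the root is the largest vertex, with $\sum_v\mu(v)<\infty$. Write $M(v)=\sum_{w\leq v}\mu(w)$. If $\sum_{w\leq v}M(w)^{p'}\rho(w)^{1-p'}\leq CM(v)$ for every $v$, then there is a constant $C'$ such that, for every $h\geq0$,
$$\sum_v\Big(\sum_{w\geq v}h(w)\Big)^p\mu(v)\leq C'\sum_vh(v)^p\rho(v).$$
\end{theorem}

We also use two standard inequalities. Let $u_Q$ denote the mean of $u$ on a cube $Q$. If $u$ is smooth, then
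\begin{equation}\label{eqpotential}
|u(x)-u_Q|\lesssim\int_Q\frac{|\nabla u(z)|}{|x-z|^{d-1}}\,dz\qquad\mbox{for }x\in Q
\end{equation}
(see \cite[Lemma 7.16]{gt}). If $u\in W^{n,p}_{loc}(\Omega)$, then
\begin{equation}\label{eqintermediate}
\norm{u}_{W^{n,p}(\Omega)}\lesssim\norm{u}_{L^p(\Omega)}+\norm{\nabla^nu}_{L^p(\Omega)}
\end{equation}
(see \cite[Section 1.1.11]{mazya}).

\begin{proof}[\textbf{Proof of Theorem \ref{theocarleson}}]
Let $F\in C^\infty_c(\R^d)$ with $\norm{F}_{W^{n,p}(\R^d)}=1$, let $|\alpha|=n$ and write $b_\lambda=D^\alpha T_\Omega P_\lambda$. By Remark \ref{remsmooth}, \eqref{eqintermediate} and the Key Lemma, we have to show that $\norm{\sum_\lambda c_\lambda b_\lambda}_{L^p(\Omega)}\lesssim1$.

Let $\xi\in\partial\Omega$, with window $\mathcal{Q}$ and vertical unit vector $e_d$, and let $t>0$ be small. The Whitney cubes whose closures contain $\xi+te_d$ cover a ball centered at that point. Hence their shadows, which lie in $\varepsilon_0\mathcal{Q}$, cover all the points of $\Omega$ close to $\xi$. By compactness, finitely many such shadows cover $\Omega$ except for a relatively compact subset, where the functions $b_\lambda$ are bounded. It is therefore enough to estimate the norm on one fixed shadow $\Sh(R)\subset\varepsilon_0\mathcal{Q}$.

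First we replace the coefficients by their means. Fix $x\in Q\leq R$ and consider
$$u(z)=\sum_\lambda c_\lambda(z)\,EP_\lambda(x)=E(\mathbf{P}_zF)(x).$$
When a Taylor polynomial is differentiated with respect to its center, the sum telescopes:
$$\partial_{z_j}\mathbf{P}_zF(y)=\sum_{|\beta|=n-1}\frac{\partial_jD^\beta F(z)}{\beta!}(y-z)^\beta.$$
For $z\in Q$ and $y\in\Omega^c$ we have $|y-z|\lesssim|y-x|$, so \eqref{eqkernel} gives $|\nabla u(z)|\lesssim|\nabla^nF(z)|/\delta(x)$. By \eqref{eqpotential},
$$\Big|\sum_\lambda\big(c_\lambda(x)-(c_\lambda)_Q\big)EP_\lambda(x)\Big|=|u(x)-u_Q|\lesssim H(|\nabla^nF|)(x).$$
Since $b_\lambda=r_\lambda-EP_\lambda$ with $r_\lambda$ bounded, Lemma \ref{lemhardy} and \eqref{eqcoefficients} yield
\begin{equation}\label{eqfreeze}
\sum_{Q\leq R}\Big\|\sum_\lambda\big(c_\lambda-(c_\lambda)_Q\big)b_\lambda\Big\|_{L^p(Q)}^p\lesssim1.
\end{equation}

The means are handled as in \cite{pt}. Fix $\lambda$ and write $c=c_\lambda$ and $d\mu=|\nabla^nT_\Omega P_\lambda|^pdx$. Put $h(R)=|c_R|$, and $h(S)=|c_S-c_{S'}|$ if $S<R$ has father $S'$. For $S<R$, the Poincar\'e inequality in $5S$ gives $h(S)^p\ell(S)^{d-p}\lesssim\norm{\nabla c}^p_{L^p(5S)}$. By \eqref{eqcarleson}, Theorem \ref{theoars} applies with $\rho(S)=\ell(S)^{d-p}$, and thus
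$$\sum_{Q\leq R}\norm{c_Q\,b_\lambda}_{L^p(Q)}^p\leq\sum_{Q\leq R}\Big(\sum_{Q\leq S\leq R}h(S)\Big)^p\mu(Q)\lesssim\ell(R)^{-p}\norm{c}_{L^p(\Omega)}^p+\norm{\nabla c}_{L^p(\Omega)}^p.$$
The cube $R$ is fixed, so the right-hand side is bounded by \eqref{eqcoefficients}. Together with \eqref{eqfreeze}, this proves the theorem.
\end{proof}

\section{The necessity in Theorem \ref{theoone}}\label{secconverse}
The sufficiency in Theorem \ref{theoone} is the case $n=1$ of Theorem \ref{theocarleson}. For the converse we use the Bessel kernel $G$ of order one. It is positive and even, $G(x)\gtrsim|x|^{1-d}$ for $|x|\leq\diam(\Omega)$, and $\norm{G*h}_{W^{1,p}(\R^d)}\lesssim\norm{h}_{L^p}$ (see \cite[Chapter V, Section 3]{stein}).

\begin{proof}[\textbf{Proof of Theorem \ref{theoone}}]
Assume that $T_\Omega$ is bounded in $W^{1,p}(\Omega)$ and let $d\mu=|\nabla T\chi_\Omega|^p\chi_\Omega\,dx$. For $n=1$ the only monomial is $P_0=1$, and $c_0=F$. So the Key Lemma gives
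$$\norm{F}_{L^p(\mu)}\lesssim\norm{F}_{W^{1,p}(\R^d)}$$
for $F\in C^\infty_c(\R^d)$. In particular $\mu$ is finite. Since $\mu$ is absolutely continuous, the inequality extends to all $F\in W^{1,p}(\R^d)$ by density and Fatou's Lemma.

Let $R\subset\varepsilon_0\mathcal{Q}$ be a Whitney cube and let $\nu$ be the restriction of $\mu$ to $\Sh(R)$. For $h\geq0$ in $L^p(\R^d)$, H\"older's inequality gives
$$\int h\,(G*\nu)\,dx=\int G*h\,d\nu\leq\norm{G*h}_{L^p(\mu)}\,\mu(\Sh(R))^{1/p'}\lesssim\norm{h}_{L^p}\,\mu(\Sh(R))^{1/p'}.$$
By duality, $\int(G*\nu)^{p'}dx\lesssim\mu(\Sh(R))$. On the other hand, if $x\in Q\leq R$, then $G*\nu(x)\gtrsim\ell(Q)^{1-d}\mu(\Sh(Q))$, because $\diam(\Sh(Q))\lesssim\ell(Q)$. The cubes are disjoint, so
$$\sum_{Q\leq R}\mu(\Sh(Q))^{p'}\ell(Q)^{d+(1-d)p'}\lesssim\mu(\Sh(R)).$$
As $d+(1-d)p'=\frac{p-d}{p-1}$, this is \eqref{eqcarleson}.
\end{proof}

\section{Final remarks}\label{secfinal}
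\begin{rem}
In the proof of Theorem \ref{theoTP}, the regularity of the boundary is used twice: in Lemma \ref{lemhardy}, and in the extension of $f$ in Remark \ref{remsmooth}. The extension theorem plays no part in the estimate \eqref{eqgoal}. Hence, if $W^{n,p}(\Omega)$ is replaced as the source space by the space of restrictions of functions of $W^{n,p}(\R^d)$, the argument applies to any bounded open set whose boundary lies in finitely many Lipschitz graphs.
\end{rem}

\begin{rem}
The cancellation of the kernel is needed only for the behavior of $T$ in the whole space. Every term involving the boundary was estimated by taking absolute values inside the integral.
\end{rem}

\begin{thebibliography}{99}

\bibitem{adams} R. A. Adams and J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{ars} N. Arcozzi, R. Rochberg and E. Sawyer, Carleson measures for analytic Besov spaces, \emph{Rev. Mat. Iberoamericana} 18 (2002), 443--510.

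\bibitem{bc} B. Baj\v{s}anski and R. Coifman, On singular integrals, \emph{Proc. Sympos. Pure Math.} 10, Amer. Math. Soc., 1967, 1--17.

\bibitem{calderon} A. P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 53 (1965), 1092--1099.

\bibitem{cmo} V. Cruz, J. Mateu and J. Orobitg, Beltrami equation with coefficient in Sobolev and Besov spaces, \emph{Canad. J. Math.} 65 (2013), 1217--1235.

\bibitem{dgw} F. Di Plinio, A. W. Green and B. D. Wick, Wavelet resolution and Sobolev regularity of Calder\'on-Zygmund operators on domains, arXiv:2304.13909.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{ks} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} 36 (1986), no. 4, 207--228.

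\bibitem{mazya} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{ps} M. Prats and E. Saksman, A T(1) theorem for fractional Sobolev spaces on domains, \emph{J. Geom. Anal.} 27 (2017), 2490--2538.

\bibitem{pt} M. Prats and X. Tolsa, A T(P) theorem for Sobolev spaces on domains, \emph{J. Funct. Anal.} 268 (2015), 2946--2989; arXiv:1406.4769.

\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{vd} A. V. Vasin and E. Doubtsov, A T(P)-theorem for Zygmund spaces on domains, \emph{Math. Notes} 114 (2023), 30--45.

\end{thebibliography}

\end{document}
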